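\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Singular sets of Montgomery--Samelson fiberings of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider fiberings with singularities in the sense of Montgomery and Samelson, that is, open maps which are fibre bundles outside a closed set where the fibres are reduced to points. They conjectured that this singular set is a homology sphere whenever the total space is a sphere. We show that every non-empty finite-dimensional compact metric space without isolated points is the singular set of a fibering $S^{p+k}\to S^p$ whose fibre is the torus $T^k$, for all large $k$ and $p$. This disproves the conjecture for topological fiberings. Since isolated singular points cannot occur with this fibre, it also characterizes the singular sets of fiberings of spheres by tori of large dimension.
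\end{abstract}

\maketitle

\section{Introduction}

Since the discovery of the Hopf fibrations, much work has been devoted to the ways in which a sphere can be fibred. Eckmann, Samelson and Whitehead \cite{ESW} studied fiberings of spheres by tori. Borel and Serre \cite{BS} showed that a Euclidean space has no fibering with a compact fibre other than a point. Browder \cite{Br} proved that in a non-trivial fibering of a sphere over a polyhedron, a connected polyhedral fibre has the homotopy type of $S^1$, $S^3$ or $S^7$.

\vspace{0.2cm}

In 1946 Montgomery and Samelson \cite{MS} allowed the fibres to degenerate. In a {\it singular fibering} $f:X\to Y$ there is a closed set $A\subset X$, the {\it singular set}, whose points are fibres by themselves, and $f$ is a fibre bundle on $X\setminus A$ (see Definition \ref{DefFib}). The suspensions of the Hopf maps are examples, and so is the orbit map of a semifree circle action on a sphere. In these cases the singular set has the homology of a sphere, and Montgomery and Samelson expected this to be a general fact.

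\begin{conjecture}[\cite{MS}, see also \cite{CD,An}]\label{Conj}
If the total space of a singular fibering is a sphere, then its singular set is a homology sphere.
\end{conjecture}

The known results support the conjecture. After the work of Hu \cite{Hu} on the cohomology of singular fiberings, Conner and Dyer obtained the following.

\begin{proposition}[\cite{CD}]
If the total space is a sphere and the fibre is a $\Z/2$-cohomology sphere, then the singular set is a $\Z/2$-cohomology sphere.
\end{proposition}

In \cite{Ma} Mahowald considered more general fibres, assuming that the monodromy acts trivially on their mod $2$ cohomology. Singular fiberings between manifolds were studied by Church and Timourian \cite{CT} and by Antonelli \cite{An}. Under tameness hypotheses on the singular set, Antonelli showed that singular fiberings of spheres over spheres are suspensions of Hopf bundles. To our knowledge the conjecture has remained open for general fibres.

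\vspace{0.2cm}

We will show that it fails, even when the base is also a sphere and the fibre is a torus, and that almost any compact space is a singular set.

\begin{theorem}\label{Main}
There is an integer $k_0$ with the following property. Let $A\subset S^m$, $m\ge1$, be a non-empty compact set without isolated points. For all $k\ge k_0$ and $p\ge 2m+8$ there is a singular fibering
$$f:S^{p+k}\to S^p$$
with fibre $T^k$ whose singular set is homeomorphic to $A$.
\end{theorem}

The hypothesis on $A$ is necessary (Corollary \ref{Char}). The singular set can be an arc, a Cantor set or any closed manifold of positive dimension. In \cite{An} the conjecture is recorded for fiberings of polyhedra, and in our examples the total space, the base, the fibre and the singular set can all be closed PL manifolds. The singular set is wildly embedded, however, and we do not treat the narrower problem in which $f$ itself is required to be simplicial.

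\vspace{0.2cm}

The proof rests on a torus bundle with monodromy group $SL_k(\Z)$ whose base and total space are both acyclic. We spread this bundle over a ball, with control near $A$, thicken it to a bundle of manifolds, and compactify the boundaries by adding $A$. Several of the ideas involved come from elsewhere. Monodromy was used to hide the homology of a torus by Cappell and Shaneson \cite{CS}, and recently by Corr\^ea and Koll\'ar \cite{CK}. Prescribing homology by attaching cells, up to a projective defect, is the method of Wall \cite{Wa} and Oliver \cite{Ol}, and we remove the defect by the Eilenberg swindle. The recognition of the spheres follows the pattern of the double suspension theorem of Cannon and Edwards \cite{Ca,Da}, with a duality argument close to that of Bestvina and Mess \cite{BM}.

\vspace{0.2cm}

Here is the plan of the paper. In section 2 we give the definitions, exclude isolated singular points and introduce two conditions $(a)$ and $(b)$. Sections 3 and 4 contain the algebraic lemmas. In section 5 we construct the acyclic torus bundle, and in section 6 we derive from it a bundle of manifolds satisfying $(a)$ and $(b)$. In section 7 we prove that these conditions yield spheres. The proof of Theorem \ref{Main} and some examples are given in section 8.

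\section{Singular fiberings and conditions $(a)$ and $(b)$}

Spaces are metrizable or CW complexes, and coefficients are integral unless indicated. We use the definition of \cite{CD} and \cite{Ma}.

\begin{definition}\label{DefFib}
A singular fibering with fibre $F$ and singular set $A$ is a proper open surjective map $f:X\to Y$, together with a closed set $A\subset X$, such that:
\begin{enumerate}
\item $f^{-1}(f(A))=A$ and $f:A\to f(A)$ is a homeomorphism;
\item $f:X\setminus A\to Y\setminus f(A)$ is a locally trivial bundle with fibre $F$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{Isolated}
The singular set of a singular fibering $f:S^n\to Y$ with fibre $T^k$, $k\ge3$, has no isolated point.
\end{proposition}

\proof Suppose that $a$ is isolated in the singular set. Note that $n>k$. Since $f$ is closed and has connected fibres, $a$ has a decreasing basis of connected saturated open neighbourhoods $U_i$. We may assume that they contain no other singular point and that there is an open ball between $U_{i+1}$ and $U_i$. Put $W_i=U_i\setminus\{a\}$ and $B_i=f(W_i)$. Then $\pi_1(W_2)\to\pi_1(W_1)$ is trivial and $\varinjlim H^*(W_i)=H^*(S^{n-1})$.

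As $\pi_1(W_2)\to\pi_1(B_2)$ is onto, the monodromy over $B_2$ is homotopically trivial. The identity component of the space of self-maps of $T^k$ is homotopy equivalent to the group $T^k$. Hence there is a map $B_2\to BT^k$ whose restriction to $B_i$ has homotopy fibre $W_i$, compatibly for $i\ge2$. The direct limit of the rational Serre spectral sequences converges to $\varinjlim H^*(B_i;\mathbb{Q})$ and has
$$E_2=\mathbb{Q}[y_1,\ldots,y_k]\otimes H^*(S^{n-1};\mathbb{Q}).$$
The bottom row of $E_\infty$ is the quotient of $\mathbb{Q}[y_1,\ldots,y_k]$ by a proper principal ideal, so it is non-zero in infinitely many degrees. But $B_i$ is locally a retract of an open subset of $S^n$. It is thus an ANR of dimension at most $n$, and has no cohomology above degree $n$. This is a contradiction. \endproof

For the rest of the paper $D$ is the closed unit ball of $\mathbb{R}^{m+1}$, $A\subset\partial D$ is as in Theorem \ref{Main}, and $K=D\setminus A$. For $a\in A$ and $0<r<1$ we put
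$$O_r(a)=\{x\in D:\|x-a\|<r\},\qquad O^r(a)=\{x\in D:\|x-a\|>r\}.$$
The sets $K$, $K\cap O_r(a)$ and $K\cap O^r(a)$ are contractible, because each is obtained from a contractible manifold by removing a part of its boundary. If $\varphi:Z\to K$ is a map and $O\subset D$, we write $Z[O]=\varphi^{-1}(O\cap K)$.

\begin{definition}\label{DefCond}
Let $Q$ be a manifold with non-empty boundary, equipped with a proper map $\varphi:Q\to K$.
\begin{enumerate}
\item It satisfies condition $(a)$ if it is acyclic and if, for all $a\in A$ and $r$, there is $s<r$ such that the inclusions
$$Q[O_s(a)]\subset Q[O_r(a)],\qquad Q[O^r(a)]\subset Q[O^s(a)]$$
induce zero in reduced homology.
\item A pair $O'\subset O$ of open subsets of $D$ is called good if any two points of $\partial Q[O']$ are joined by a path in $\partial Q[O]$ and if, for every open set $W\subset O'$ meeting $A$, every loop in $\partial Q[O']$ is freely homotopic in $\partial Q[O]$ to a loop in $\partial Q[W]$. Here $\partial Q[O]$ means $(\partial Q)[O]$.
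\item The manifold $Q$ satisfies condition $(b)$ if the pair $D\subset D$ is good and if, for all $a\in A$ and $r$, there is $s<r$ such that $O_s(a)\subset O_r(a)$ is good.
\end{enumerate}
\end{definition}

In both conditions $s$ can be replaced by any smaller positive number.

\section{Some results about the Steinberg group}

For a finite set $S$ with at least three elements, the Steinberg group $\St_S$ has generators $x_{ij}$, for distinct $i,j\in S$, and relations
$$[x_{ij},x_{jl}]=x_{il}\quad(i\ne l),\qquad [x_{ij},x_{lh}]=1\quad (j\neq l,\ i\neq h).$$
We write $[k]=\{1,\ldots,k\}$ and $\St_k=\St_{[k]}$. The element $x_{ij}$ acts on $\Z^k$ by $e_j\mapsto e_j+e_i$, fixing the other basis vectors. By \cite[Theorems 5.10 and 10.1]{Mi}, the map $\St_k\to SL_k(\Z)$ is a central extension with kernel $\Z/2$, and $H_1(\St_k)=H_2(\St_k)=0$ for $k\ge5$.

The exterior algebra of $\Z^k$ has the usual basis $e_U$, $U\subset[k]$, and
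\begin{equation}\label{Action}
(x_{ij}-1)e_U=\begin{cases}\pm e_{(U\setminus\{j\})\cup\{i\}}&\hbox{if } j\in U,\ i\notin U,\\ 0&\hbox{otherwise.}\end{cases}
\end{equation}
The automorphism $\theta:x_{ij}\mapsto x_{ji}^{-1}$ covers the inverse transpose, so it exchanges the modules $\Lambda^b\Z^k$ and $\Lambda^{k-b}\Z^k$. Let us put
$$X_q(k,b)=H_q(\St_k;\Lambda^b\Z^k).$$

\begin{lemma}\label{Fixed}
For fixed $b\ge1$ and $q\le2$, we have $X_q(k,b)=X_q(k,k-b)=0$ when $k$ is large.
\end{lemma}

\proof Betley's theorem \cite[Theorem 4.2]{Be} states that
$$\varinjlim H_*(GL_k(\Z);P(\Z^k))=0$$
for every covariant polynomial functor $P$ with $P(0)=0$. We take $P=\Lambda^b$. For $l\geq k$, the stabilization from $SL_k(\Z)$ to $SL_{l+1}(\Z)$ factors through $GL_l(\Z)$ by means of $g\mapsto g\oplus\det g$, compatibly with the coefficients. So the same limit vanishes for the special linear groups. The groups $H_q(SL_k(\Z);\Lambda^b\Z^k)$ stabilize as $k$ grows (\cite[Theorem 5.6]{vdK}, see also \cite{RW}), hence they vanish for $q\le2$ and $k$ large. They then vanish with coefficients in $\Lambda^b\Z^k\otimes\Z/2$ as well. The Hochschild--Serre spectral sequence gives $X_q(k,b)=0$, and $\theta$ gives the other equality. \endproof

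We need a bound which does not depend on $b$.

\begin{lemma}\label{Uniform}
There is $k_1$ such that $X_q(k,b)=0$ for all $k\ge k_1$, $0<b<k$ and $q\le2$.
\end{lemma}

\proof For $q=0$ this follows from (\ref{Action}). Let $q\in\{1,2\}$ and assume the result in degrees less than $q$ for all $k\ge k'$, where $k'\ge3$. Suppose first that
\begin{equation}\label{Range}
k\ge k'+3\quad\hbox{and}\quad 4\le b\le k-4.
\end{equation}
Let $P_S$ be the presentation complex of $\St_S$. A relation involves at most four indices, so $P_{[k]}$ is the union of the five subcomplexes $P_{[k]\setminus\{t\}}$, $1\leq t\le5$. Their intersections are the complexes $P_{[k]\setminus T}$. If $|T|\le3$, the restriction of $\Lambda^b\Z^k$ to $\St_{[k]\setminus T}$ is a sum of exterior powers of degrees strictly between $0$ and $k-|T|$. Hence $H_j(P_{[k]\setminus T};\Lambda^b\Z^k)=0$ for $j<q$. By the Mayer--Vietoris spectral sequence, $H_q(P_{[k]};\Lambda^b\Z^k)$ is generated by the homology of the five subcomplexes. It maps onto $X_q(k,b)$, which is therefore generated by the images of the groups
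$$H_q(\St_S;\Lambda^b\Z^S)\quad\hbox{and}\quad H_q(\St_S;e_t\wedge\Lambda^{b-1}\Z^S),\qquad S=[k]\setminus\{t\}.$$

Now take any $b$ with $0<b<k$, and repeat this reduction as long as (\ref{Range}) allows it. We find that $X_q(k,b)$ is generated by images of non-zero groups
$$H_q(\St_S;e_U\wedge\Lambda^{b'}\Z^S)\cong X_q(|S|,b'),\qquad U\subset[k]\setminus S,\quad b=b'+|U|,$$
where $0<b'<|S|$ and the pair $(|S|,b')$ does not satisfy (\ref{Range}). By Lemma \ref{Fixed} there are finitely many such pairs. So $|S|\le C$ for a constant $C$.

Suppose that there exist $i\in U$ and $j\notin U\cup S$. Then $e_U=\pm(x_{ij}-1)e_{U'}$ for some $U'\subset [k]\setminus S$, and $x_{ij}$ commutes with $\St_S$. Inner automorphisms act trivially on group homology, so the image of the above group in $X_q(k,b)$ is zero. Thus $X_q(k,b)\neq0$ implies that $U=\emptyset$ or $U=[k]\setminus S$ for one of these groups, that is, $b\le C$ or $k-b\le C$. Lemma \ref{Fixed} disposes of these values of $b$ when $k$ is large. \endproof

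From here on we fix $k\ge k_0=\max(k_1+1,6)$, and we write
$$\Gamma=\St_k,\qquad G=\St_{\{2,\ldots,k\}},\qquad M_b=\Lambda^b\Z^k,\qquad M=\bigoplus_{b=0}^kM_b.$$
By Lemma \ref{Uniform} and the case of trivial coefficients,
\begin{equation}\label{Vanish}
H_q(\Gamma;M)=H_q(G;M)=0\qquad (q=1,2).
\end{equation}
Let $H\subset\Gamma$ be the subgroup generated by $x_{12}$ and the image of $G$, and let $\omega=e_2\wedge\cdots\wedge e_k$. By (\ref{Action}), the groups of coinvariants are free, with the following bases:
\begin{equation}\label{Coinv}
M_\Gamma:\ 1,\ e_1\wedge\omega;\qquad M_G:\ 1,\ e_1,\ \omega,\ e_1\wedge\omega;\qquad M_H:\ 1,\ \omega,\ e_1\wedge\omega.
\end{equation}

\begin{lemma}\label{Affine}
We have $H_1(H;M)=0$.
\end{lemma}

\proof Let $I_H$ be the augmentation ideal, let $C=I_H\otimes_{\Z H}M$, and write $[h]u$ for $(h-1)\otimes u$. Then $[gh]u=[g]hu+[h]u$, and $H_1(H;M)$ is the kernel of $\partial:C\to M$, $[h]u\mapsto(h-1)u$. Let $C_G\subset C$ be the image of $I_G\otimes_{\Z G}M$. We compute modulo $C_G$. Put $x=x_{12}$. The quotient $C/C_G$ is generated by the elements $[x]e_U$.

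If $g\in G$ commutes with $x$, expanding $[gx]u=[xg]u$ gives $[x]gu\equiv[x]u$. This applies to $g=x_{ij}$ with $i\ge3$, $j\ge2$. So $[x]e_U\equiv0$ as soon as $U$ contains some $i\ge3$ and omits some $j\ge2$. The remaining basis elements are
$$1,\quad e_1,\quad e_2,\quad e_1\wedge e_2,\quad\omega,\quad e_1\wedge\omega.$$
Put $y=x_{13}\in H$ and $z=x_{32}$, so that $yz=xzy$. Expanding both sides gives
$$[y]zu\equiv[x]zyu+[y]u.$$
As $z$ commutes with $x$, we obtain $[x]yu\equiv0$ whenever $zu=u$. We apply this to $u=1$, $e_1$, $e_1\wedge\omega$, which are fixed by $y$, and to $u=\omega$, $e_2\wedge e_3$, for which
$$y\omega=\omega\pm e_{[k]\setminus\{3\}},\qquad y(e_2\wedge e_3)=e_2\wedge e_3-e_1\wedge e_2.$$
It follows that $C/C_G$ is generated by $[x]e_2$. Now $\partial([x]e_2)=e_1$ has infinite order in $M_G=M/\partial C_G$. Hence $\ker\partial\subset C_G$, so $H_1(G;M)$ maps onto $H_1(H;M)$. We conclude by (\ref{Vanish}). \endproof

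\section{Basic results on liftable modules}

The modules $M_0$ and $M_k$ are both trivial, so we leave out the second one and consider the ring
$$R=\prod_{b=0}^{k-1}\mathrm{End}_\Z(M_b).$$

\begin{lemma}\label{Onto}
The homomorphism $\Z\Gamma\to R$ is onto.
\end{lemma}

\proof The operator $(x_{ij}-1)(x_{ji}-1)$ fixes $e_U$ if $i\in U$ and $j\notin U$, and kills it otherwise. For $\emptyset\ne U\ne[k]$, the product of these operators over $i\in U$, $j\notin U$ is the projection of $M$ onto $\Z e_U$. Composing it with the operators (\ref{Action}), we get all the matrix units of the factors with $b>0$. Together with $1$ they span $R$. \endproof

For a right $\Z\Gamma$-module $N$ we write $\overline N=N\otimes_{\Z\Gamma}R$. By Morita equivalence, a right $R$-module $P$ is determined by the abelian groups $P\otimes_RM_b$. It is finitely generated and projective exactly when these groups are finitely generated and free, and then it is classified by the vector of their ranks. In particular, submodules of such a module are again finitely generated and projective. We denote by $\delta_0,\ldots,\delta_{k-1}$ the standard basis of the group of rank vectors, and by $[P]$ the rank vector of $P$ modulo that of $R$.

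\begin{definition}
A finitely generated projective $R$-module $P$ is liftable if there are a finitely generated $\Z\Gamma$-module $N$ and a homomorphism $N\to(\Z\Gamma)^s$ such that $\overline N\cong P$ and $\overline N\to R^s$ is a split injection.
\end{definition}

The module $R$ is liftable, and so is a direct sum of two liftable modules. Thus the set $\mathcal M$ of classes of liftable modules is closed under addition. Moreover, if $[P]\in\mathcal M$, then $P\oplus R^t$ is liftable for some $t$.

\begin{lemma}\label{Syzygy}
Let $\Gamma'\to\Gamma$ be a homomorphism such that $H_0(\Gamma';R)$ is projective, of class $h$. If $\Gamma'$ is finitely generated and $H_1(\Gamma';M)=0$, then $-h\in\mathcal M$. If moreover $\Gamma'$ is finitely presented and $H_2(\Gamma';M)=0$, then $h\in\mathcal M$.
\end{lemma}

\proof Take a free resolution of $\Z$ over $\Z\Gamma'$, finitely generated up to degree $1$ (resp. $2$), and let $F_*$ be the induced complex of $\Z\Gamma$-modules. As a left module, $R$ is a sum of copies of the $M_b$, so $\overline F_*$ is exact in degree $1$ (resp. in degrees $1$ and $2$). Let $N_j$ be the cokernel of $F_{j+1}\to F_j$, with its map to $F_{j-1}$. By right exactness of the tensor product, we get the first (resp. both) of the exact sequences
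$$0\to\overline N_1\to\overline F_0\to H_0(\Gamma';R)\to0,\qquad 0\to\overline N_2\to\overline F_1\to\overline N_1\to0.$$
They split, so $\overline N_1$ is liftable of class $-h$ and $\overline N_2$ is liftable of class $h$. \endproof

\begin{corollary}\label{Classes}
Let $c=\delta_0+\delta_{k-1}$. Then $c$ and $-c$ belong to $\mathcal M$.
\end{corollary}

\proof We use (\ref{Vanish}), (\ref{Coinv}) and Lemma \ref{Affine}. The groups $\Gamma$ and $G$ give the classes $\delta_0$ and $\delta_0+\delta_1+\delta_{k-1}$, and $\theta(H)$ gives $-\delta_0-\delta_1$. The sum of these three is $c$. The group $H$ gives $-c$. \endproof

\section{An acyclic torus bundle}

The group $\mathcal G=T^k\rtimes\Gamma$ acts on $T^k$ by affine maps. Its classifying space has $\pi_1(B\mathcal G)=\Gamma$, $\pi_2(B\mathcal G)=\Z^k$, and no higher homotopy. A map $Z\to B\mathcal G$ determines a $T^k$-bundle $E(Z)\to Z$, and the homology groups of its fibres form the local systems $M_b$.

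We write $V$ for $\pi_2(B\mathcal G)$ regarded as a right module, $v\cdot g=g^{-1}v$. The exterior product identifies $V$ with $\mathrm{Hom}(M_{k-1},\Z)$. So $V$ is a projective right $R$-module with rank vector $\delta_{k-1}$, and $\overline V=V$ by Lemma \ref{Onto}.

\begin{theorem}\label{Model}
There is a connected CW complex $\B$ over $B\mathcal G$, with finitely many cells in each dimension and with fundamental group $\Gamma$, such that
$$H_1(\B;R)=0,\qquad H_2(\B;R)\cong V,\qquad H_j(\B;R)=0\quad(j\ge3).$$
The spaces $\B$ and $E(\B)$ are acyclic.
\end{theorem}

\proof Let $P$ be the presentation complex of $\Gamma$ and let $J_2=P\vee S^2$. We map $P$ to $B\mathcal G$ through $B\Gamma$, and $S^2$ by the class $e_1\in V$. We will enlarge $J_2$ step by step, keeping the following property.

\vspace{0.2cm}

\noindent $(*_j)$ The complex $J_j$ is finite, of dimension at most $j$, has fundamental group $\Gamma$ and is mapped to $B\mathcal G$. There is a projective submodule $\Pi_j\subset H_j(J_j;R)$ of class $\pm c$, generated by spheres which are null-homotopic in $B\mathcal G$. In positive degrees, $H_*(J_j;R)/\Pi_j$ consists of one copy of $V$ in degree $2$.

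\vspace{0.2cm}

Let us check $(*_2)$. By (\ref{Vanish}), $H_1(J_2;R)=0$ and the Hurewicz map $\overline{\pi_2(J_2)}\to H_2(J_2;R)$ is onto. The homomorphism
$$\eta:\pi_2(J_2)=\pi_2(P)\oplus\Z\Gamma\to V$$
is onto and vanishes on $\pi_2(P)$. Therefore $\overline\eta$ factors through a surjection from $H_2(J_2;R)=H_2(P;R)\oplus R$ to $V$. Let $\Pi_2$ be its kernel. By right exactness, $\Pi_2$ is generated by the image of $\ker\eta$. The cellular chain complex is free over $R$, so $\delta_0+\delta_{k-1}+[\Pi_2]=0$. Thus $[\Pi_2]=-c$.

Assume $(*_j)$. By Corollary \ref{Classes} we may suppose that $\Pi_j$ is liftable, after taking the wedge of $J_j$ with some $j$-spheres mapped to the base point of $B\mathcal G$. Let $N\to(\Z\Gamma)^s$ be as in the definition. Choose a finitely generated free module $\Phi$ and a homomorphism $\Phi\to\pi_j(J_j)$, trivial in $B\mathcal G$, which induces a surjection $\overline\Phi\to\Pi_j$. Since $\overline N$ is a direct summand of $R^s$, there is a homomorphism $R^s\to\overline\Phi$ such that the composition
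$$\overline N\to R^s\to\overline\Phi\to\Pi_j$$
is an isomorphism. By Lemma \ref{Onto} it lifts to $(\Z\Gamma)^s\to\Phi$. Choose a finitely generated free module $\Psi$ mapping onto $N$. We form $J_{j+1}$ by attaching one $(j+1)$-cell for each basis element of $\Psi$, along its image under
$$\Psi\to N\to(\Z\Gamma)^s\to\Phi\to\pi_j(J_j).$$
The map to $B\mathcal G$ extends. The new boundary operator is $\overline\Psi\to\overline N\cong\Pi_j$. It kills exactly $\Pi_j$, and its kernel $\Pi_{j+1}=H_{j+1}(J_{j+1};R)$ is projective of class $-[\Pi_j]$. By right exactness, $\Pi_{j+1}$ is generated by the image of $\ker(\Psi\to N)$. The elements of this kernel have zero boundary when we regard them in $\pi_{j+1}(J_{j+1},J_j)=\Psi$. So they come from $\pi_{j+1}(J_{j+1})$, and these spheres are trivial in $B\mathcal G$ because $j+1\ge3$. This proves $(*_{j+1})$.

The union $\B$ of the $J_j$ has the stated homology. Since $H_*(\B;M_b)=H_*(\B;R)\otimes_RM_b$, it is acyclic, and the only non-zero terms $E^2_{j,b}$ in the Serre spectral sequence of $E(\B)$ are
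$$E^2_{0,0}=\Z,\qquad E^2_{2,k-1}=\Z,\qquad E^2_{0,k}=\Z.$$
Over the sphere $S^2\subset J_2$ the total space is $S^3\times T^{k-1}$, in which the fibre is null-homologous. Hence $d^2:E^2_{2,k-1}\to E^2_{0,k}$ is onto. It is then an isomorphism, and $E(\B)$ is acyclic. \endproof

\section{Topology of the regular part}

The complex $K\times\B$ is of infinite dimension. We now replace it by a locally finite complex of finite dimension.

Fix a locally finite triangulation of $K$ in which, for every $\epsilon>0$, only finitely many simplices have diameter greater than $\epsilon$. For each simplex $\sigma$, join one of its vertices $v_1$ to a nearest point of $A$ by a segment. Approximate this segment by an infinite edge path $v_1,v_2,\ldots$ in the simplices that it meets. The path converges to a point of $A$, and all but finitely many of these paths lie in any given neighbourhood of $A$. Consequently each vertex of $K$ occurs as $v_t$ for only finitely many pairs $(\sigma,t)$.

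Let $C_*$ be the cellular chain complex of the universal cover of $\B$. For $j\ge3$, the cycles form a direct summand of $\overline C_j$. Choose a projection $\varepsilon_j$ of $\overline C_j$ having them as kernel, and lift it to an endomorphism $\lambda_j$ of $C_j$.

\vspace{0.2cm}

Put $d=m+3$. For a subcomplex $K'\subset K$, let $L_0(K')$ be the $d$-skeleton of $K'\times\B$. Let $\sigma$ be a simplex, let $j=d+1-\dim\sigma\geq 3$, and write $\varepsilon=\varepsilon_j$, $\lambda=\lambda_j$. The attaching maps of the products of $\sigma$ with the $j$-cells of $\B$ define a homomorphism
$$\partial_\sigma:C_j\to\pi_d(L_0(\sigma)).$$
Along the path $v_1,v_2,\ldots$ of $\sigma$ we add the following cells to $L_0(K)$. Each family is indexed by the basis elements $x$ of $C_j$.
\begin{itemize}
\item[(i)] For $t\ge1$, a family $\Sigma_t$ of $d$-spheres, wedged at the base point of $v_t\times\B$ and assigned to the vertex $v_t$. We denote by $s_t$ the resulting homomorphism from $C_j$ to $\pi_d$.
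\item[(ii)] A family $\Delta_0$ of $(d+1)$-cells, assigned to $\sigma$ and attached to $L_0(\sigma)\cup\Sigma_1$ by $\partial_\sigma(\lambda x)+s_1(x-\lambda x)$.
\item[(iii)] For $t\ge1$, a family $\Delta_t$ of $(d+1)$-cells, assigned to the edge $[v_t,v_{t+1}]$ and attached to $L_0([v_t,v_{t+1}])\cup\Sigma_t\cup\Sigma_{t+1}$ by $s_t(\lambda x)+s_{t+1}(x-\lambda x)$.
\end{itemize}
We do this for every $\sigma$ and call the result $L$. Let $L(K')$ be the union of $L_0(K')$ and the cells assigned to simplices of $K'$. It is a subcomplex, finite if $K'$ is finite, and it has the same $2$-skeleton as $K'\times\B$. The projection to $\B$ extends to a map $g:L\to\B$ which is constant on the spheres $\Sigma_t$, because all the attaching maps become null-homotopic in $\B$. This defines $E(L)$.

For non-empty subcomplexes of $K$, we write $K'\prec K''$ if $K''$ contains every simplex meeting $K'$ and the inclusion $K'\subset K''$ is null-homotopic. Note that $K\prec K$.

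\begin{lemma}\label{Control}
If $K'\prec K''$, then $g_*:H_*(L(K');R)\to H_*(\B;R)$ is onto and its kernel maps to zero in $H_*(L(K'');R)$.
\end{lemma}

\proof We use the same letters for the families of cells and for their chain modules over $R$. Since $\varepsilon$ is idempotent, the chain complex of $L(K')$ is the direct sum of two subcomplexes $C'(K')$ and $C''(K')$. The first consists of the chains of $L_0(K')$ and of the summands $\varepsilon\Delta_0$. The second consists of the summands $(1-\varepsilon)\Delta_0$ and of those $\Sigma_t$, $\Delta_t$, $t\ge1$, which lie in $L(K')$.

The complex $C'(K')$ is the subcomplex $\bigoplus_\sigma\sigma\otimes\tau_\sigma$ of $C_*(K')\otimes\overline C_*$, where
$$\tau_\sigma=\big(\overline C_0\leftarrow\cdots\leftarrow\overline C_{j-1}\leftarrow\varepsilon_j\overline C_j\big),\qquad j=d+1-\dim\sigma.$$
Since $j\ge3$, Theorem \ref{Model} shows that $\tau_\sigma\subset\overline C_*$ induces an isomorphism in homology. Filtering by the dimension of $\sigma$, we get
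$$H_*(C'(K'))=H_*(K')\otimes H_*(\B;R).$$

The complex $C''(K)$ is a direct sum of isomorphisms
$$\varepsilon\Delta_t\to\varepsilon\Sigma_t,\qquad(1-\varepsilon)\Delta_{t-1}\to(1-\varepsilon)\Sigma_t\qquad(t\ge1).$$
So the homology of $C''(K')$ lies in degree $d$ and is generated by the $\Sigma_t$ with $v_t\in K'$. For such a $t$, the families $\Delta_{t-1}$ and $\Delta_t$ are assigned to simplices containing $v_t$, hence they lie in $L(K'')$. Thus $H_*(C''(K'))$ maps to zero in $H_*(C''(K''))$.

Finally, $H_*(\B;R)$ lies in degrees $0$ and $2$, where $g_*$ is induced by the projection of $K'\times\B$. So $g_*$ is onto, with kernel
$$\big(\widetilde H_*(K')\otimes H_*(\B;R)\big)\oplus H_*(C''(K')).$$
Both summands vanish in $L(K'')$. \endproof

\begin{corollary}\label{ControlE}
If $K_0\prec K_1\prec\cdots\prec K_{k+1}$, then the inclusions $L(K_0)\subset L(K_{k+1})$ and $E(L(K_0))\subset E(L(K_{k+1}))$ induce zero in reduced homology. In particular, $L$ and $E(L)$ are acyclic.
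\end{corollary}

\proof We use mapping cylinders to regard the restrictions of $g$ as inclusions. By Lemma \ref{Control}, the maps
$$H_*(\B,L(K_i);M_b)\to H_*(\B,L(K_{i+1});M_b)$$
vanish for all $b$. Since $\B$ is acyclic, the case $b=0$ gives the first assertion. These groups form the $E^2$ term of the Serre spectral sequence of the pair $(E(\B),E(L(K_i)))$, which has $k+1$ rows. Each inclusion therefore lowers the filtration of the homology of this pair, and the composition of $k+1$ of them is zero. Since $E(\B)$ is acyclic, this gives the second assertion. For the last one, take all $K_i$ equal to $K$. \endproof

\begin{theorem}\label{Regular}
For every $p\ge2m+8$ there are a $(p+1)$-manifold $N$, a proper map $N\to K$ and a $T^k$-bundle $Q\to N$ such that $N$ and $Q$ both satisfy conditions $(a)$ and $(b)$.
\end{theorem}

\proof By induction over the simplices of $K$, we replace the cells of $L$ by simplicial mapping cones. This turns $L$ into a locally finite simplicial complex of dimension at most $m+4$, and changes the subcomplexes $L(K')$ only by compatible homotopy equivalences. Again by induction, there is a map $\varphi:L\to K$ with $\varphi(L(\sigma))\subset\sigma$ for all $\sigma$. It is proper. For $O\subset D$, let $\st(O)$ be the union of the closed simplices meeting $O$. Then
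$$L[O]\subset L(\st(O)),\qquad L(K')\subset L[K'].$$

Let $a\in A$ and $r$ be given; we drop $a$ from the notation. Choose $r=r_0>r_1>\cdots>r_{k+2}=s$ such that every simplex meeting the closure of $O_{r_{i+1}}$ is contained in $O_{r_i}$. Then
$$\st(O_{r_{i+1}})\subset K\cap O_{r_i}\subset\st(O_{r_i}),\qquad \st(O^{r_i})\subset K\cap O^{r_{i+1}}\subset\st(O^{r_{i+1}}).$$
The middle sets are contractible, so $\st(O_{r_{i+1}})\prec\st(O_{r_i})$ and $\st(O^{r_i})\prec\st(O^{r_{i+1}})$. By Corollary \ref{ControlE}, the inclusions $L[O_s]\subset L[O_r]$ and $L[O^r]\subset L[O^s]$ induce zero in reduced homology, and so do the inclusions of the total spaces over them. In particular any two points of $L[O_s]$ are joined in $L[O_r]$.

Let $W\subset O_s$ be an open set meeting $A$. It contains a vertex $v$ of $K$. A loop in $\st(O_s)\times\B$ is freely homotopic in $\st(O_{r_1})\times\B$ to a loop in $v\times\B$. This only involves $2$-skeleta. Hence every loop in $L[O_s]$ is freely homotopic in $L[O_r]$ to a loop in $L(v)\subset L[W]$. The same holds with $O_s$ and $O_r$ replaced by $D$.

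As $p+1\ge2\dim L+1$, we can embed $L$ as a closed subpolyhedron of $\mathbb{R}^{p+1}$. Let $N$ be a regular neighbourhood. It has a proper retraction $\rho:N\to L$ which identifies $N$ with the mapping cylinder of $\rho|_{\partial N}$. We map $N$ to $K$ by $\varphi\circ\rho$, and we let $Q$ be the pull-back of $E(L)$ by $\rho$. For every open set $O\subset D$, the spaces $N[O]$ and $Q[O]$ deformation retract to $L[O]$ and $E(L[O])$. This gives condition $(a)$ for $N$ and $Q$.

The space $N[O]\setminus L$ deformation retracts to $\partial N[O]$, and $L$ has codimension at least $3$. By general position, $\rho:\partial N[O]\to L[O]$ is therefore bijective on path components and on their fundamental groups. So $N$ satisfies condition $(b)$. The same is then true of $Q$, since paths and homotopies lift to the bundle $\partial Q\to\partial N$, whose fibre is connected. \endproof

\section{Topology of the compactification}

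Let $Q$ be a manifold with a proper map $\varphi:Q\to K$. We put $\widehat Q=Q\sqcup A$ and extend $\varphi$ to $\widehat Q\to D$ by the identity of $A$. The open subsets of $Q$ and the sets $\varphi^{-1}(O)$, with $O$ open in $D$, form the basis of a topology on $\widehat Q$. It is compact, Hausdorff and second countable, hence metrizable. In this section we study the closed subspace
$$X=\partial Q\cup A,$$
assuming that $\dim Q=n+1\ge6$ and that $Q$ satisfies conditions $(a)$ and $(b)$. By the countable sum theorem $X$ is finite-dimensional, and by $(b)$ the manifold $\partial Q$ is dense in it. Cohomology will be \v Cech cohomology.

\begin{lemma}\label{Cohom}
The space $X$ has the cohomology of $S^n$ and is cohomologically locally connected in all degrees. For every $a\in A$ we have $\widetilde H^*(X\setminus\{a\})=0$.
\end{lemma}

\proof By the universal coefficient theorem, a composition of two maps which are zero in reduced homology is zero in reduced cohomology. So $(a)$ also holds in cohomology. Let $i$ be the inclusion of $\mathrm{int}\,Q$ in $\widehat Q$. Then $i_*\Z=\Z$ and the higher direct images vanish: this is clear at the points of $Q$, and follows from $(a)$ at the points of $A$. Thus, for every open set $U\subset\widehat Q$,
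\begin{equation}\label{Open}
H^*(U)\cong H^*(U\cap\mathrm{int}\,Q)\cong H^*(U\cap Q).
\end{equation}

The manifold $\mathrm{int}\,Q$ is acyclic, hence orientable. For a closed set $Z\subset\widehat Q$, duality gives
$$H^{j+1}(Z,Z\cap X)=H_c^{j+1}(Z\cap\mathrm{int}\,Q)\cong\widetilde H_{n-j-1}(Q\setminus Z),$$
with $\widetilde H_{-1}(\emptyset)=\Z$. We get an exact sequence, natural in $Z$,
\begin{equation}\label{Seq}
\widetilde H^j(Z)\to\widetilde H^j(Z\cap X)\to\widetilde H_{n-j-1}(Q\setminus Z)\to\widetilde H^{j+1}(Z).
\end{equation}
For $Z=\widehat Q$, it shows that $X$ has the cohomology of $S^n$.

Fix $a\in A$, and let
$$Z_r=\widehat Q\setminus\varphi^{-1}(O^r(a)),\qquad Z^r=\widehat Q\setminus\varphi^{-1}(O_r(a)).$$
As $r$ tends to $0$, the terms of (\ref{Seq}) form direct systems for $Z=Z_r$ and inverse systems for $Z=Z^r$. Call such a system null if for each $r$ there is $s<r$ for which the map between levels $r$ and $s$ is zero. In both cases the third term is null by $(a)$. The first term is null by $(a)$ and (\ref{Open}), because the sets $Z_r$ are interleaved with the open sets $\varphi^{-1}(O_r(a))$, and the sets $Z^r$ with the open sets $\varphi^{-1}(O^r(a))$. By exactness the second term is null too.

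For $Z_r$, this is cohomological local connectedness at $a$; the points of $X\setminus A$ are manifold points. The compact sets $Z^r\cap X$ exhaust $X\setminus\{a\}$, and $\varprojlim$ and $\varprojlim^1$ vanish on a null system. Hence $\widetilde H^*(X\setminus\{a\})=0$. \endproof

The next lemma is the only place where we use that $A$ has no isolated point.

\begin{lemma}\label{Discs}
Let $F\subset A$ be a finite set. For every $\epsilon>0$ there is $\delta>0$ such that:
\begin{enumerate}
\item two points of $\partial Q$ at distance less than $\delta$ are joined in $\partial Q$ by a path of diameter less than $\epsilon$;
\item a loop in $\partial Q$ of diameter less than $\delta$ bounds a singular disc in $X\setminus F$, of diameter less than $\epsilon$, which meets $A$ in at most one point.
\end{enumerate}
\end{lemma}

\proof By compactness it is enough to prove the corresponding statements in a neighbourhood of each point of $X$. They are clear at the points of $\partial Q$. Let $a\in A$ and $r$ be given, and let $O_s(a)\subset O_r(a)$ be a good pair. This gives (1).

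Since $a$ is not isolated, there is $a'\in(A\cap O_s(a))\setminus F$. Choose radii $r_1>r_2>\cdots$ tending to $0$ such that $O_{r_1}(a')\subset O_s(a)$ and the pairs $O_{r_{i+1}}(a')\subset O_{r_i}(a')$ are good. A loop in $\partial Q[O_s(a)]$ can be deformed within $\partial Q[O_r(a)]$ into $\partial Q[O_{r_2}(a')]$. For $i=1,2,\ldots$ in turn, it can then be deformed within $\partial Q[O_{r_i}(a')]$ from $\partial Q[O_{r_{i+1}}(a')]$ into $\partial Q[O_{r_{i+2}}(a')]$. These homotopies converge to $a'$, so together they form a singular disc in $\partial Q[O_r(a)]\cup\{a'\}$. This gives (2). \endproof

Recall that $X$ has the {\it disjoint discs property} if any two maps of the $2$-disc to $X$ can be approximated by maps with disjoint images.

\begin{corollary}\label{LC}
The space $X$ is locally path connected, locally simply connected and simply connected. It has the disjoint discs property.
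\end{corollary}

\proof By Lemma \ref{Discs}(1) and the density of $\partial Q$, a point of $X$ is joined to the nearby points of $\partial Q$ by small paths, obtained by infinite concatenation. So $X$ is locally path connected. It is connected because $\partial Q$ is.

Let $\gamma:S^1\to X$ be a loop. Take a fine triangulation of $S^1\times(0,1]$ whose mesh tends to $0$ near $S^1\times\{0\}$. Send each vertex $(z,t)$ to a point of $\partial Q$ close to $\gamma(z)$, with an error tending to $0$ with $t$. Extend over the edges and the triangles by Lemma \ref{Discs}, with diameters tending to $0$. We obtain an arbitrarily small homotopy from $\gamma$ to a loop in $\partial Q$. By Lemma \ref{Discs}(2), small loops of $X$ therefore bound small discs. Since the pair $D\subset D$ is good, every loop in $\partial Q$ is homotopic to an arbitrarily small one. Hence $X$ is simply connected.

Let $g_1,g_2$ be maps of the $2$-disc to $X$. Applying the same procedure to a fine finite triangulation of the disc, we approximate $g_1$ by a map whose image meets $A$ in a finite set $F$. Then we approximate $g_2$ by a map missing $F$. The intersection of the two images is now a compact subset of the manifold $\partial Q$. As $n\ge5$, a small general position move in $\partial Q$ removes it. \endproof

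\begin{theorem}\label{Sphere}
The space $X$ is homeomorphic to $S^n$.
\end{theorem}

\proof By Lemma \ref{Cohom}, $X$ is also locally connected in all degrees for \v Cech homology. Indeed, the universal coefficient theorem gives this for Steenrod homology, which maps onto \v Cech homology. A theorem of Hurewicz (\cite{Hur}, see also \cite{Ne1}) says that a compact metric space with this property is locally $j$-connected for all $j$ as soon as it is locally path connected and locally simply connected. So $X$, being finite-dimensional, is an ANR.

\v Cech and singular cohomology now agree on open subsets of $X$. By Lemma \ref{Cohom}, $X$ has the homology of $S^n$ and $X\setminus\{a\}$ is acyclic for $a\in A$. Hence $H_*(X,X\setminus\{x\})\cong\widetilde H_*(S^n)$ for every $x\in X$, that is, $X$ is a homology $n$-manifold.

By Quinn's theorem \cite{Qu}, a connected finite-dimensional ANR homology $n$-manifold, $n\ge5$, which contains a non-empty open set that is a manifold, is the cell-like image of an $n$-manifold. By Edwards' theorem (see \cite{Da}), such an image is a manifold if it has the disjoint discs property. Thus $X$ is a closed simply connected manifold with the homology of $S^n$. It is homeomorphic to $S^n$ by the generalized Poincar\'e theorem \cite{Ne2}. \endproof

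\section{Applications}

\noindent{\it Proof of Theorem \ref{Main}.} Let $Q\to N$ be the bundle of Theorem \ref{Regular}. By Theorem \ref{Sphere},
$$\partial Q\cup A\cong S^{p+k},\qquad\partial N\cup A\cong S^p.$$
Let $f$ be the bundle projection on $\partial Q$ and the identity on $A$. It commutes with the maps to $D$ and is surjective. So the images and the preimages of basic open sets are open, and $f$ is continuous and open. It is proper by compactness. Properties (1) and (2) of Definition \ref{DefFib} hold by construction. $\hfill\Box$

\begin{corollary}\label{Char}
Let $k\ge k_0$. A non-empty compact metric space is homeomorphic to the singular set of a singular fibering of a sphere with fibre $T^k$ if and only if it is finite-dimensional and has no isolated point.
\end{corollary}

\proof A finite-dimensional compact metric space embeds in a sphere, so Theorem \ref{Main} gives the sufficiency. The necessity follows from Proposition \ref{Isolated}. \endproof

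\begin{example}
Let $A$ be an arc in $S^1$. We get a singular fibering $S^{10+k}\to S^{10}$ whose singular set is an arc. So Conjecture \ref{Conj} fails for every non-zero group of coefficients. By Alexander duality the complement of the arc is acyclic. It is therefore an acyclic open subset of $\mathbb{R}^{10+k}$ which is fibred by tori, in contrast with the theorem of Borel and Serre for $\mathbb{R}^{10+k}$ itself.
\end{example}

\begin{example}
Let $A$ be a Cantor set in $S^1$. We get an open map $S^{10+k}\to S^{10}$, with connected fibres, which is a torus bundle outside a Cantor set and is injective on this set. By Proposition \ref{Isolated}, the Cantor set cannot be replaced by a non-empty countable compact set.
\end{example}

\begin{example}
Let $A\subset S^3$ be a closed orientable surface of genus $g$. We get a singular fibering $S^{14+k}\to S^{14}$ in which the total space, the base, the fibre and the singular set are closed connected manifolds. Since $g$ is arbitrary, the Betti numbers of the singular set admit no bound in terms of the other three spaces.
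\end{example}

\begin{remark}
In all these examples the regular part of the base has fundamental group $\St_k$, and the monodromy group is the whole of $SL_k(\Z)$. This is why they escape the hypothesis of \cite{Ma}. The singular set has codimension at least $3$ and its complement is not simply connected, so it is wild, and the tameness hypotheses of \cite{An} are not satisfied either. We have not tried to determine the least possible $k_0$. The theorem of Conner and Dyer shows that it is greater than $1$.
\end{remark}

\begin{thebibliography}{ESW}

\bibitem[An]{An} P. L. Antonelli, {\it Structure theory for Montgomery--Samelson fiberings between manifolds I, II}, Canad. J. Math. 21 (1969), 170--179, 180--186.

\bibitem[BM]{BM} M. Bestvina and G. Mess, {\it The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991), 469--481.

\bibitem[Be]{Be} S. Betley, {\it Homology of $Gl(R)$ with coefficients in a functor of finite degree}, J. Algebra 150 (1992), 73--86.

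\bibitem[BS]{BS} A. Borel and J.-P. Serre, {\it Impossibilit\'e de fibrer un espace euclidien par des fibres compactes}, C. R. Acad. Sci. Paris 230 (1950), 2258--2260.

\bibitem[Br]{Br} W. Browder, {\it Fiberings of spheres and $H$-spaces which are rational homology spheres}, Bull. Amer. Math. Soc. 68 (1962), 202--203.

\bibitem[Ca]{Ca} J. W. Cannon, {\it Shrinking cell-like decompositions of manifolds. Codimension three}, Ann. of Math. 110 (1979), 83--112.

\bibitem[CS]{CS} S. E. Cappell and J. L. Shaneson, {\it There exist inequivalent knots with the same complement}, Ann. of Math. 103 (1976), 349--353.

\bibitem[CT]{CT} P. T. Church and J. G. Timourian, {\it Fiber bundles with singularities}, J. Math. Mech. 18 (1968), 71--90.

\bibitem[CD]{CD} P. E. Conner and E. Dyer, {\it On singular fiberings by spheres}, Michigan Math. J. 6 (1959), 303--311.

\bibitem[CK]{CK} M. Corr\^ea and J. Koll\'ar, {\it Homology fiber bundles of varieties, that are not topological fiber bundles}, arXiv:2607.05603.

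\bibitem[Da]{Da} R. J. Daverman, {\it Decompositions of manifolds}, Academic Press, 1986.

\bibitem[ESW]{ESW} B. Eckmann, H. Samelson and G. W. Whitehead, {\it On fibering spheres by toruses}, Bull. Amer. Math. Soc. 55 (1949), 433--438.

\bibitem[Hu]{Hu} S.-T. Hu, {\it On fiberings with singularities}, Michigan Math. J. 6 (1959), 131--149.

\bibitem[Hur]{Hur} W. Hurewicz, {\it Homotopie, Homologie und lokaler Zusammenhang}, Fund. Math. 25 (1935), 467--485.

\bibitem[vdK]{vdK} W. van der Kallen, {\it Homology stability for linear groups}, Invent. Math. 60 (1980), 269--295.

\bibitem[Ma]{Ma} M. Mahowald, {\it On singular fiberings}, Canad. J. Math. 15 (1963).

\bibitem[Mi]{Mi} J. Milnor, {\it Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton University Press, 1971.

\bibitem[MS]{MS} D. Montgomery and H. Samelson, {\it Fiberings with singularities}, Duke Math. J. 13 (1946), 51--56.

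\bibitem[Ne1]{Ne1} M. H. A. Newman, {\it Local connection in locally compact spaces}, Proc. Amer. Math. Soc. 1 (1950), 44--53.

\bibitem[Ne2]{Ne2} M. H. A. Newman, {\it The engulfing theorem for topological manifolds}, Ann. of Math. 84 (1966), 555--571.

\bibitem[Ol]{Ol} R. Oliver, {\it Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. 50 (1975), 155--177.

\bibitem[Qu]{Qu} F. Quinn, {\it An obstruction to the resolution of homology manifolds}, Michigan Math. J. 34 (1987), 285--291.

\bibitem[RW]{RW} O. Randal-Williams and N. Wahl, {\it Homological stability for automorphism groups}, Adv. Math. 318 (2017), 534--626.

\bibitem[Wa]{Wa} C. T. C. Wall, {\it Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965), 56--69.

\end{thebibliography}

\end{document}
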